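\documentclass{article}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\cV}{\mathcal{V}}
\begin{document}

\title{Algebras with at most countably many irreducible representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be an associative algebra over a field $K$. We prove an algebraic form of Glimm's dichotomy: if $\dim A<|K|^{\aleph_0}$, then either every simple $A$-module is isolated by finitely many linear equations, or one primitive ideal is the annihilator of at least $|K|^{\aleph_0}$ non-isomorphic simple modules. From this we determine all algebras with countably many, or finitely many, simple modules when $K$ is uncountable and $\dim A<|K|$. The bound on the dimension is sharp. Over an algebraically closed field, the number of simple modules of a countable-dimensional algebra is finite or one of $\aleph_0$, $2^{\aleph_0}$, $|K|$, $|K|^{\aleph_0}$. Finally, Leavitt path algebras model the whole countable case: every unital complex algebra of countable dimension with countably many simple modules contains a full corner of an acyclic Leavitt path algebra with the same monoid of projective modules and the same spectrum.
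\end{abstract}

\section{Introduction}

An algebra is of \emph{countable irreducible representation type} (CIRT) if it has at most countably many isomorphism classes of simple modules. Ara and Rangaswamy \cite{AR} determined the Leavitt path algebras with this property. They are built, in countably many steps, from matrix rings over $K$ and, when $K$ is countable, over $K[x,x^{-1}]$. The case of a single simple module is the algebraic version of Naimark's problem, studied for Leavitt path algebras in \cite{RT} and \cite{RS}. All of these arguments depend on the graph.

For $C^*$-algebras there is a general theory. Rosenberg \cite{Ro} solved Naimark's problem for separable algebras, and Glimm \cite{Gl} proved that a separable algebra either is of type I or has continuum many irreducible representations with one kernel. A counterexample to Naimark's problem needs at least $2^{\aleph_0}$ generators \cite{AW}, and counterexamples have now been constructed in ZFC \cite{Ta}, \cite{OAI}. On the algebraic side, Rosenberg's paper produces infinitely many simple modules for certain simple rings with many idempotents and no minimal ideals. But Cozzens \cite{Co} found simple domains, other than division rings, with only one simple module. Such examples show that the question for general algebras has a negative answer without further hypotheses; see \cite{RT}, \cite{RS}.

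The purpose of this paper is to give the general theory for associative algebras. Call a simple module \emph{isolated} if some finite system of equations $a_1v=\dots=a_mv=0$ has a nonzero, finite-dimensional space of solutions in it. This is our substitute for the presence of compact operators. We show that one non-isolated simple module forces $|K|^{\aleph_0}$ simple modules with a common annihilator, provided $\dim A<|K|^{\aleph_0}$. No idempotents and no countability are needed. In countable dimension, over a countable or algebraically closed field, the isolated modules are exactly those determined by the systems of equations that they solve (Theorem \ref{dichotomy}). For exchange algebras, and so for von Neumann regular and for algebraic algebras, we obtain Glimm's theorem in its usual form: simple modules are determined by their annihilators if and only if every primitive factor has nonzero socle (Theorem \ref{glimm}).

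Our structure theorem (Theorem \ref{CIRT}) applies to every algebra over an uncountable field with $\dim A<|K|$, and to every exchange algebra with $\dim A<|K|^{\aleph_0}$. Such an algebra is CIRT if and only if it has a continuous chain of ideals
\[
0=I_0\subset I_1\subset\dots\subset I_\alpha\subset I_{\alpha+1}\subset\dots\subset I_\tau=A \qquad\qquad (\ast)
\]
of countable length in which each factor is radical or is simple with a minimal left ideal. In particular, Naimark's problem has a positive answer for simple algebras in this range. Cozzens's examples have $\dim A=|K|$. We also give a criterion for all countable-dimensional algebras over countable fields (Theorem \ref{countable field}), and list the possible numbers of simple modules in countable dimension (Theorem \ref{values}).

In Section \ref{models} we return to graphs. Let $K$ be uncountable and algebraically closed. Then the acyclic algebras found in \cite{AR} account for all unital CIRT algebras of countable dimension: each contains a full corner of one of them, with the same projective modules and the same spectrum. If all its factor algebras are semiprimitive, it is itself such a corner.

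Several ideas are borrowed. The binary trees go back to Rosenberg and Glimm, the role of isolated points to Effros \cite{Ef}, and Proposition \ref{amitsur} rests on Amitsur's resolvent argument \cite{Am}. Two limitations should be stated. We prove the annihilator form of Glimm's theorem only under Condition (I) below or for locally closed primitive ideals; whether it holds for all algebras with $\dim A<|K|$ remains open. Also, because of the bounds on the dimension, our results do not recover \cite{AR} for arbitrarily large graphs.

\section{Preliminaries}

Algebras are associative $K$-algebras, not necessarily unital, and $A^1=K\oplus A$ is the result of adjoining a unit to $A$. Ideals are subspaces, and modules are unital left $A^1$-modules. A \emph{simple $A$-module} is a simple $A^1$-module $V$ with $AV\neq0$. Then $V=Av$ for every $v\ne0$, so $\dim V\le\dim A$. We write $\nu(A)$ for the number of isomorphism classes of simple $A$-modules, and we put
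\[
\lambda=|K|^{\aleph_0}.
\]
Thus $\lambda\geq 2^{\aleph_0}$. For $F\subseteq A^1$ let $V^F=\{v\in V:Fv=0\}$, and let $\ann(v)$ be the annihilator of $v$ in $A^1$.

We use the density theorem and the following facts from \cite{Ja}. If $I$ is an ideal of $A$, restriction gives a bijection between the simple $A$-modules not annihilated by $I$ and the simple $I$-modules. A \emph{radical} algebra is one without simple modules; an algebraic radical algebra is nil. We call a simple algebra with a minimal left ideal \emph{elementary}. An elementary algebra has exactly one simple left module and one simple right module. Each of its finite subsets lies in a subalgebra $M_n(D)$, for a fixed division algebra $D$. If $B$ is semiprime and $f\in B$ is an idempotent such that $fBf$ is a division ring, then $Bf$ is a minimal left ideal and $BfB$ is elementary. A primitive algebra with nonzero socle has only one faithful simple module.

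We say that $A$ satisfies \emph{Condition (I)} if, in every semiprimitive factor algebra of $A$, each nonzero left ideal contains a nonzero idempotent. This holds for von Neumann regular algebras, for algebraic algebras, and for exchange algebras \cite{Ni}. The next lemma is classical.

\begin{lemma}\label{corner}
Let $B$ be a semiprimitive factor of an algebra satisfying Condition (I), and let $e\in B$ be a nonzero idempotent. For each nonzero $a\in eBe$ there is $r\in eBe$ such that $ar$ is a nonzero idempotent. In particular, if $0$ and $e$ are the only idempotents of $eBe$, then $eBe$ is a division ring.
\end{lemma}

\begin{proof}
The left ideal $Ba$ is nonzero, so it contains a nonzero idempotent $g=ca$. Put $r=egce$. Then $ar=agce$ is idempotent, and $c(ar)a=g\neq0$.
\end{proof}

We call $A$ \emph{scattered} if it has a well-ordered chain of ideals $(\ast)$, of any length, with $I_\gamma=\bigcup_{\alpha<\gamma}I_\alpha$ at limit ordinals and with each factor $I_{\alpha+1}/I_\alpha$ radical or elementary.

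\begin{lemma}\label{count}
If $A$ is scattered, then the simple left $A$-modules, and likewise the simple right $A$-modules, correspond bijectively to the elementary factors of $(\ast)$.
\end{lemma}

\begin{proof}
For a simple module $V$, the least $\beta$ with $I_\beta V\neq0$ is a successor $\alpha+1$. The simple modules having this value of $\beta$ correspond to the simple modules over $I_{\alpha+1}/I_\alpha$.
\end{proof}

\section{The dichotomy}

Glimm's construction uses matrix units. We ask for their relations to hold only modulo left ideals.

\begin{definition}
A \emph{Glimm system} in $A$ consists of proper left ideals $L_0\subseteq L_1\subseteq\cdots$ of $A^1$ and elements $u_n,e_n,r_n\in A$ $(n\geq1)$ such that
\[
L_{n-1}u_n\subseteq L_n \qquad\text{and}\qquad e_n-1,\ \ e_nu_n,\ \ r_n,\ \ r_nu_n-1\ \in L_n .
\]
\end{definition}

Given such a system and a sequence $b=(b_1,b_2,\dots)$ in $K$, put
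\[
x_n(b)=(1+b_1u_1)\cdots(1+b_nu_n),\qquad q_n=e_n\cdots e_1,
\]
\[
M_n(b)=\{a\in A^1: a\,x_n(b)\in L_n\}.
\]
A \emph{$b$-vector} is a nonzero element of an $A$-module that is annihilated by every $M_n(b)$. A set of sequences is \emph{separated} if any two of its members differ in infinitely many coordinates. Replacing each sequence $(t_1,t_2,\dots)$ by $(t_1;t_1,t_2;t_1,t_2,t_3;\dots)$, we see that $K^{\mathbb N}$ has a separated subset of size $\lambda$, and that $\{0,1\}^{\mathbb N}$ has one of size $2^{\aleph_0}$.

\begin{lemma}\label{vectors}
(i) The $M_n(b)$ form an ascending chain of proper left ideals.

(ii) If $w$ is a $b$-vector, then $q_nw\neq0$ and $L_nq_nw=0$ for all $n\ge1$.

(iii) If $\{b^0,\dots,b^m\}$ is separated and $w_j$ is a $b^j$-vector in one module $W$, then $w_0,\dots,w_m$ are linearly independent over $K$.
\end{lemma}

\begin{proof}
For $c=(c_1,\dots,c_n)$ with $c_i\in K\cup\{\infty\}$, put $z(c)=z_n\cdots z_1$, where $z_i=r_i-c_ie_i$ if $c_i\in K$ and $z_i=e_i$ if $c_i=\infty$. Let $\gamma(b,c)$ be the product of the scalars $b_i-c_i$ over those $i$ with $c_i\in K$. Modulo $L_i$, the element $z_i(1+b_iu_i)$ is congruent to $b_i-c_i$ in the first case and to $1$ in the second. Since $L_{i-1}(1+b_iu_i)\subseteq L_i$, induction on $n$ gives
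\begin{equation}\label{key}
z(c)\,x_n(b)-\gamma(b,c)\in L_n .
\end{equation}
In particular $q_nx_n(b)-1\in L_n$.

The inclusion $L_n(1+b_{n+1}u_{n+1})\subseteq L_{n+1}$ gives $M_n(b)\subseteq M_{n+1}(b)$. If $1\in M_n(b)$, then $x_n(b)\in L_n$ and so $1\in L_n$, which is false. This proves (i).

Multiplying on the right by $x_n(b)$ and using (\ref{key}), we see that $M_n(b)$ contains
\[
x_n(b)q_n-1,\qquad L_nq_n,\qquad z(c)-\gamma(b,c)q_n .
\]
The first two give (ii).

For (iii), choose distinct indices $i_1,\dots,i_m$ such that $b^j$ and $b^0$ differ at $i_j$, and let $n$ exceed all of them. Put $c_{i_j}=b^j_{i_j}$, and $c_i=\infty$ for the other $i\le n$. Then $z(c)w_j=\gamma(b^j,c)q_nw_j$ is zero for $j\geq1$ and nonzero for $j=0$. So $w_0$ is not in the span of the other vectors. By symmetry the same holds for each $w_j$.
\end{proof}

\begin{proposition}\label{many}
If $A$ has a Glimm system and $\dim A<\lambda$, then some primitive ideal of $A$ is the annihilator of at least $\lambda$ non-isomorphic simple modules.
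\end{proposition}

\begin{proof}
By Zorn's lemma there is an ideal $P$ of $A$ that is maximal subject to $P+L_n\neq A^1$ for all $n$. The left ideals $P+L_n$, with the same elements, form a Glimm system. So we may assume $P\subseteq L_0$, and then $P\subseteq M_n(b)$ for all $n$ and $b$.

For each $b$, choose a maximal left ideal of $A^1$ containing every $M_n(b)$, and let $W_b$ be the quotient module. The image $w_b$ of $1$ is a $b$-vector. As $q_1w_b\neq0$, the module $W_b$ is a simple $A$-module. Its annihilator $Q$ in $A$ contains $P$. Moreover $Q+L_n$ annihilates $q_nw_b\neq0$, so it is proper for every $n$. Hence $Q=P$.

Now let $b$ run through a separated set of size $\lambda$. By Lemma \ref{vectors}(iii), each isomorphism class contains $W_b$ for at most $\dim A$ values of $b$. Since $\dim A<\lambda$, there are $\lambda$ classes.
\end{proof}

\begin{definition}
A simple module $V$ is \emph{isolated} if, for some finite $F\subseteq A^1$, the space $V^F$ is nonzero and finite-dimensional over $\End_A(V)$. Two simple modules $V,W$ are \emph{weakly equivalent} if, for every finite $F\subseteq A^1$, we have $V^F\neq0$ exactly when $W^F\neq0$.
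\end{definition}

Finitely presented simple $A^1$-modules are isolated. Weakly equivalent modules have the same annihilator, because $aV\neq0$ if and only if $ca-1$ kills a nonzero vector for some $c$.

We can now prove the dichotomy.

\begin{theorem}\label{dichotomy}
Let $A$ be any $K$-algebra.

(a) If $\dim A<\lambda$, then either every simple $A$-module is isolated, or some primitive ideal is the annihilator of at least $\lambda$ non-isomorphic simple modules.

(b) Suppose that $A$ has countable dimension and that $K$ is countable or algebraically closed. If a simple module $V$ is isolated, then every simple module weakly equivalent to $V$ is isomorphic to $V$. If $V$ is not isolated, then at least $2^{\aleph_0}$ non-isomorphic simple modules are weakly equivalent to $V$.
\end{theorem}

\begin{proof}
(a) Let $V$ be a simple module that is not isolated. Put $D=\End_A(V)$ and fix $v\neq0$ in $V$. We construct finite sets $F_n\subseteq\ann(v)$, starting with $F_0=\emptyset$. The space $V^{F_{n-1}}$ contains $v$, so it is infinite-dimensional over $D$. Choose $w$ in it, $D$-independent of $v$. By the density theorem there are $u_n,e_n,r_n\in A$ with
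\[
u_nv=w,\qquad e_nv=v,\quad e_nw=0,\qquad r_nv=0,\quad r_nw=v.
\]
Let $F_n$ be any finite subset of $\ann(v)$ containing
\[
F_{n-1}\cup F_{n-1}u_n\cup\{e_n-1,\ e_nu_n,\ r_n,\ r_nu_n-1\}.
\]
With $L_n=A^1F_n$ we have a Glimm system, and Proposition \ref{many} applies.

(b) Suppose that $V$ is isolated. By density we can enlarge $F$ so that $V^F$ is spanned over $D$ by one vector $v\ne0$. Let $W$ be weakly equivalent to $V$, and choose $0\neq w\in W^F$. If $av=0$ and $aw\neq0$, then $caw=w$ for some $c$. The system $F\cup\{ca-1\}$ then has a nonzero solution in $W$ but none in $V$, which is impossible. So $\ann(v)\subseteq\ann(w)$. Both are maximal left ideals, and therefore $V\cong W$.

Suppose now that $V$ is not isolated. Write $A^1$ as the union of a chain $E_1\subseteq E_2\subseteq\cdots$. Here the $E_n$ are finite sets if $K$ is countable, and finite-dimensional subspaces otherwise. We claim that for each $n$ and each nonzero $y\in V$ there is a finite set $G(y,n)\subseteq\ann(y)$ with this property: for $a\in E_n$, the left ideal $A^1G(y,n)$ contains $a$ if $ay=0$, and contains some $ca-1$ if $ay\neq0$.

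This is clear when $E_n$ is finite. Otherwise $K$ is uncountable and algebraically closed and $D$ has countable dimension, so $D=K$. Extend a basis of $E_n\cap\ann(y)$ by $a_1,\dots,a_m$ to a basis of $E_n$. By density there are $c_j$ with $c_ja_iy=\delta_{ij}y$. The first basis, together with the elements $c_ja_i-\delta_{ij}$, serves as $G(y,n)$.

Carry out the construction in (a), and at stage $n$ also put into $F_n$ the sets $G(x_n(b)v,n)\,x_n(b)$ for all $b\in\{0,1\}^n$. This makes sense because $q_nx_n(b)v=v$. For $b\in\{0,1\}^{\mathbb N}$ we then have
\[
G(x_n(b)v,n)\subseteq M_n(b)\subseteq\ann(x_n(b)v).
\]
Hence $M(b)=\bigcup_nM_n(b)$ is a maximal left ideal. Let $W_b=A^1/M(b)$, with $b$-vector $w_b$.

If a finite set $F$ kills $aw_b\neq0$, then $Fa\cup\{ca-1\}\subseteq M_n(b)$ for some $c$ and $n$. So $F$ kills $ax_n(b)v\neq0$. Conversely, if $F$ kills $av\neq0$, choose $c$ with $cav=v$. For large $n$ we have $Fa\cup\{ca-1\}\subseteq A^1G(v,n)\subseteq L_n$. By Lemma \ref{vectors}(ii), $F$ kills $aq_nw_b\neq0$. Thus each $W_b$ is weakly equivalent to $V$. By Lemma \ref{vectors}(iii), these modules fall into $2^{\aleph_0}$ isomorphism classes.
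\end{proof}

Under Condition (I) the dichotomy takes the form familiar from $C^*$-algebras. Recall that a ring is \emph{reduced} if it has no nonzero nilpotent elements. The idempotents of a reduced ring are central.

\begin{theorem}\label{glimm}
Let $A$ satisfy Condition (I) and let $\dim A<\lambda$. The following are equivalent:

(i) simple $A$-modules with the same annihilator are isomorphic;

(ii) each primitive ideal is the annihilator of fewer than $\lambda$ non-isomorphic simple modules;

(iii) $A$ has no Glimm system;

(iv) every nonzero semiprimitive factor algebra $B$ of $A$ has a nonzero idempotent $e$ such that $eBe$ is reduced;

(v) every primitive factor algebra of $A$ has nonzero socle.
\end{theorem}

\begin{proof}
The implications (v)$\Rightarrow$(i)$\Rightarrow$(ii) are clear, and (ii)$\Rightarrow$(iii) is Proposition \ref{many}.

Suppose that (iv) fails for $B$. Choose a nonzero idempotent $e_0\in B$. Given $e=e_{n-1}$, there is a nonzero $a\in eBe$ with $a^2=0$. By Lemma \ref{corner} there is $r\in eBe$ such that $f=ar$ is a nonzero idempotent. Note that $af=0$. Put
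\[
e_n=f,\qquad r_n=fa,\qquad u_n=(e-f)rf .
\]
Then $(1-e_{n-1})u_n=0$, $e_nu_n=0$, $r_ne_n=0$ and $r_nu_n=e_n$. So with $L_n=B^1(1-e_n)$ we have a Glimm system in $B$. Lifting the elements and taking preimages of the left ideals gives one in $A$. This proves (iii)$\Rightarrow$(iv).

Assume (iv) and let $B$ be primitive. Then $eBe$ is prime and reduced, so its only idempotents are $0$ and $e$. By Lemma \ref{corner} it is a division ring, and $Be$ is a minimal left ideal. This proves (v).
\end{proof}

\section{Algebras of countable irreducible representation type}

The structure theorem follows from two propositions. The first shows that over a large field Condition (I) comes for free.

\begin{proposition}\label{amitsur}
Let $K$ be infinite and $\dim A<|K|$. If $\nu(A)<|K|$, then $A$ is algebraic.
\end{proposition}

\begin{proof}
Suppose that $a\in A$ is not algebraic. Let $\Lambda$ be the set of $t\in K$ for which $a-t$ has a left inverse $c_t\in A^1$. A nontrivial relation $\sum_{t\in S}\alpha_tc_t=0$, multiplied on the right by $\prod_{s\in S}(a-s)$, would give a nonzero polynomial vanishing at $a$. So $|\Lambda|\leq\dim A^1<|K|$.

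For each of the $|K|$ nonzero scalars $t\notin\Lambda$, the element $a-t$ lies in a maximal left ideal of $A^1$. Hence $t$ is an eigenvalue of $a$ on some simple $A$-module. On any one simple module $a$ has at most $\dim A$ eigenvalues. Therefore $\nu(A)\geq|K|$.
\end{proof}

\begin{corollary}\label{locally closed}
Let $K$ be infinite and $\dim A<|K|$. Let $P$ be a primitive ideal that is locally closed, that is, not the intersection of the primitive ideals properly containing it. Then either $A/P$ has nonzero socle, or $P$ is the annihilator of at least $|K|$ non-isomorphic simple modules.
\end{corollary}

\begin{proof}
We may assume $P=0$. Let $H\neq0$ be the intersection of the nonzero primitive ideals, with $H=A$ if there are none. The simple $H$-modules correspond to the faithful simple $A$-modules, and $H$ is primitive. If $\nu(H)<|K|$, then $H$ is algebraic by Proposition \ref{amitsur}. By Theorem \ref{glimm} it has an idempotent $f$ for which $fHf=fAf$ is a division ring.
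\end{proof}

\begin{proposition}\label{scattered}
If $A$ satisfies Condition (I), $\dim A<\lambda$ and $\nu(A)<2^{\aleph_0}$, then $A$ is scattered. The chain can be chosen so that no two consecutive factors are radical.
\end{proposition}

\begin{proof}
We first show that each nonzero semiprimitive factor $B$ of $A$ has an elementary ideal. By Theorem \ref{glimm} there is a nonzero idempotent $e\in B$ with $eBe$ reduced.

Suppose that every nonzero idempotent of $eBe$ is the sum of two nonzero orthogonal idempotents. Repeated splitting gives nonzero idempotents $e_s$, indexed by finite binary words, with $e_\emptyset=e$ and $e_s=e_{s0}+e_{s1}$. For an infinite binary word $\beta$, the left ideals $B^1(1-e_{\beta|n})$ are proper and ascending. So some simple module $W$ has a nonzero vector fixed by every $e_{\beta|n}$. Each $e_s$ is central in $eBe$, and hence acts as $0$ or $1$ on the simple $eBe$-module $eW$. Thus $W$ determines $\beta$. This gives $\nu(A)\geq2^{\aleph_0}$, a contradiction.

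Therefore some nonzero idempotent $f\in eBe$ does not split. By Lemma \ref{corner}, $fBf$ is a division ring, and $BfB$ is elementary.

Now define $(\ast)$ by recursion, taking unions at limit ordinals. If $I_\alpha\ne A$, let $I_{\alpha+1}/I_\alpha$ be the Jacobson radical of $A/I_\alpha$ when that is nonzero, and an elementary ideal of $A/I_\alpha$ otherwise. The chain is strictly ascending, so it reaches $A$.
\end{proof}

\begin{theorem}\label{CIRT}
Suppose that either

(a) $K$ is uncountable and $\dim A<|K|$, or

(b) $A$ satisfies Condition (I) and $\dim A<|K|^{\aleph_0}$.

\noindent Then $A$ is CIRT if and only if it has a continuous chain of ideals $(\ast)$ of countable length in which every factor is radical or elementary. When this holds, $A$ has equally many simple left and simple right modules. In case (a), $A$ is then algebraic and the radical factors are nil.
\end{theorem}

\begin{proof}
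Let $A$ be CIRT. In case (a), Proposition \ref{amitsur} shows that $A$ is algebraic, so (b) holds as well. Take the chain given by Proposition \ref{scattered}. By Lemma \ref{count} it has countably many elementary factors. No two consecutive factors are radical, so its length is countable. The converse and the statement about right modules follow from Lemma \ref{count}.
\end{proof}

Over a countable field the algebra $K[x,x^{-1}]$ is CIRT without being scattered, and it occurs in \cite{AR} for that reason. In this setting isolated modules take the place of elementary ideals.

\begin{theorem}\label{countable field}
Let $K$ be countable and let $A$ have countable dimension. The following are equivalent:

(i) $A$ is CIRT;

(ii) $\nu(A)<2^{\aleph_0}$;

(iii) every nonempty family of pairwise non-isomorphic simple modules has a member $V$ for which there is a finite $F\subseteq A^1$ with $V^F$ one-dimensional over $\End_A(V)$ and $W^F=0$ for all other members $W$.
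\end{theorem}

\begin{proof}
Clearly (i) implies (ii). Suppose that (iii) fails for a family $\mathcal F$. Call a finite set $F$ \emph{solvable} if it kills a nonzero vector in some member of $\mathcal F$. A solvable set kills two nonzero vectors $v,w$ that lie in different members of $\mathcal F$, or are independent over the endomorphism ring of one member. In both cases $\ann(v)\neq\ann(w)$, so $1=a+a'$ with $av=0$ and $a'w=0$. Then $F\cup\{a\}$ and $F\cup\{a'\}$ are solvable.

Starting from $\emptyset$, we obtain a binary tree of solvable sets. Its branches generate $2^{\aleph_0}$ proper, pairwise comaximal left ideals. So $A^1$ has $2^{\aleph_0}$ maximal left ideals. A simple module is countable and accounts for only countably many of them. Hence (ii) fails.

Assume (iii). By removing one module at a time, we list all simple modules as $V_\alpha$, with finite sets $F_\alpha$ such that $V_\alpha^{F_\alpha}\neq0$ and $V_\beta^{F_\alpha}=0$ for $\beta>\alpha$. The sets $F_\alpha$ are distinct and $A^1$ is countable, so (i) holds.
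\end{proof}

Every cardinal is the number of simple modules of some Leavitt path algebra \cite{AR}. In countable dimension very few cardinals occur. The list is parallel to Keisler's list of stability functions \cite{Ke}.

\begin{theorem}\label{values}
If $K$ is algebraically closed and $A$ has countable dimension, then $\nu(A)$ is finite or equal to $\aleph_0$, $2^{\aleph_0}$, $|K|$ or $|K|^{\aleph_0}$.
\end{theorem}

\begin{proof}
Counting subspaces gives $\nu(A)\leq\lambda$. By Theorem \ref{countable field} we may assume that $K$ is uncountable. Write $A=A_0\otimes_kK$, with $k$ a countable algebraically closed subfield. The group $\operatorname{Aut}(K/k)$ acts on $A^1$ by ring automorphisms. A subspace $M$ of $A^1$ has a smallest field of definition containing $k$, and this field is countable. Let $k(M)$ be its algebraic closure in $K$.

Suppose first that $\nu(A)<|K|$. By Proposition \ref{amitsur} and Theorem \ref{glimm}, simple modules are determined by their annihilators. If $k(P)\neq k$ for a primitive ideal $P$, then $P$ has $|K|$ conjugates, which is impossible. So the primitive ideals are defined over $k$, and $\nu(A)\leq2^{\aleph_0}$. If the inequality is strict, then $A$ is scattered by Proposition \ref{scattered}. Its chain has countable length because $\dim A$ is countable, so $\nu(A)\leq\aleph_0$.

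Now let $\nu(A)\geq|K|$. Below, $M$ and $M'$ are maximal left ideals of $A^1$ other than $A$. If $A^1/M\cong A^1/M'$, then $M'=\{x:xa\in M\}$ for some $a$. So $k(M')$ has finite transcendence degree over $k(M)$.

Suppose that some $k(M)$ has an infinite transcendence basis $t_1,t_2,\dots$ over $k$. Choose elements $y_s\in K$, algebraically independent over $k$, indexed by the finite sequences $s$ in $K$. For each $b\in K^{\mathbb N}$ there is $\sigma_b\in\operatorname{Aut}(K/k)$ with $\sigma_b(t_n)=y_{b|n}$ for all $n$. By the previous paragraph the modules $A^1/\sigma_b(M)$ are pairwise non-isomorphic. Hence $\nu(A)=\lambda$.

Suppose finally that every $k(M)$ has finite transcendence degree over $k$. Fix an algebraically closed subfield $k_n$ of transcendence degree $n$ over $k$, and put $R_n=A_0^1\otimes_kk_n$. Simple $A$-modules have endomorphism ring $K$. So the $M$ defined over $k_n$ correspond to the proper left ideals $L\neq A_0\otimes k_n$ for which $R_n$ acts densely on the $k_n$-space $R_n/L$. These form a Borel set of subsets of the countable ring $R_n$, so their number is countable or $2^{\aleph_0}$ \cite[Theorem 13.6]{Kec}.

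If $L$ and $L'$ give isomorphic $A$-modules, then $L'$ kills a nonzero vector of $(R_n/L)\otimes K$, and hence one of $R_n/L$. So each $L$ is paired in this way with only countably many $L'$. Thus the number $\nu_n$ of isomorphism classes obtained from $k_n$ is countable or $2^{\aleph_0}$. There are $|K|$ algebraically closed subfields of finite transcendence degree over $k$, and each is conjugate to some $k_n$. Therefore $\nu(A)=\max(|K|,\sup_n\nu_n)$, which is $|K|$ or $2^{\aleph_0}$.
\end{proof}

\section{Algebras of finite irreducible representation type}

When there are only finitely many simple modules, the chain is finite.

\begin{theorem}\label{FIRT}
Assume hypothesis (a) or (b) of Theorem \ref{CIRT}, and let $n<\infty$. Then $\nu(A)=n$ if and only if $A$ has a finite chain of ideals with exactly $n$ elementary factors, the other factors being radical. If $A$ is simple and not radical, then either $A$ is elementary, or $\nu(A)\geq|K|$ in case (a) and $\nu(A)\geq|K|^{\aleph_0}$ in case (b).
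\end{theorem}

\begin{proof}
If $\nu(A)=n$, the chain used in the proof of Theorem \ref{CIRT} has $n$ elementary factors and no two consecutive radical ones. So it is finite. The converse is Lemma \ref{count}. The last statement follows from Corollary \ref{locally closed} and Theorem \ref{glimm}.
\end{proof}

This extends the description of finite type in \cite{AR} to regular algebras. Here \emph{semi-artinian} means that every nonzero factor algebra has nonzero socle.

\begin{corollary}
A von Neumann regular algebra $A$ with $\dim A<|K|^{\aleph_0}$ has finitely many simple modules if and only if it is semi-artinian and has finitely many ideals.
\end{corollary}

\begin{proof}
All factor algebras of $A$ are semiprimitive. If $\nu(A)$ is finite, each nonzero factor has an elementary ideal by Theorem \ref{FIRT}. Also, every ideal is an intersection of some of the finitely many primitive ideals. Conversely, if $A$ is semi-artinian with finitely many ideals, we can choose elementary ideals in successive factors, and the process stops after finitely many steps.
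\end{proof}

\section{Graphical models}\label{models}

In this section $K$ is uncountable and algebraically closed. For Leavitt path algebras $L_K(E)$ we follow \cite{AAS}. A \emph{matricial} algebra is a finite product of algebras $M_n(K)$. An algebra is \emph{locally matricial} if each finite subset lies in a matricial subalgebra.

For a unital ring $R$, let $\cV(R)$ be the monoid of isomorphism classes of finitely generated projective left modules, with $a\le b$ when $a$ is a summand of $b$. For an ideal $I$, let $\cV(I)$ consist of the classes of those $P$ with $P=IP$. We use three known results.

(1) If $R$ is an exchange ring, then $\cV(R)$ has the refinement property, $\cV(I)$ is an order ideal, and $\cV(R)/\cV(I)\cong\cV(R/I)$ \cite{AGOP}. Unital algebraic algebras are exchange rings, since each element lies in a finite-dimensional subalgebra.

(2) A unital algebraic algebra has stable rank one \cite{Ar}, so its monoid $\cV$ is cancellative \cite{Ev}.

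(3) A countable unperforated ordered abelian group with interpolation and an order-unit is the limit of a sequence of groups $\mathbb Z^r$ with order-units, under positive maps preserving the order-units \cite{EHS}.

\begin{lemma}\label{dimension}
Let $A$ be a unital CIRT algebra of countable dimension. Then $\cV(A)$ is countable, and $na\leq nb$ implies $a\leq b$ for $a,b\in\cV(A)$ and $n\geq1$.
\end{lemma}

\begin{proof}
By Theorem \ref{CIRT}, $A$ is algebraic and has a chain $(\ast)$ of countable length. Put $N_\alpha=\cV(I_\alpha)$. By (1), $N_{\alpha+1}/N_\alpha$ is $0$ for a nil factor and is isomorphic to $\mathbb Z^+$ for an elementary factor. We prove both assertions for $N_\alpha$ by induction. Only the elementary steps need an argument.

Let $x\in N_{\alpha+1}$ lift the generator of $\mathbb Z^+$. Each $a\in N_{\alpha+1}$ satisfies an equation $a+i=mx+j$ with $i,j\in N_\alpha$. By cancellation this equation determines $a$, so $N_{\alpha+1}$ is countable.

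Let $na\leq nb$ in $N_{\alpha+1}$. Then $a\leq b$ modulo $N_\alpha$. By refinement, $a=a'+i$ and $b=a'+b'$ with $i\in N_\alpha$. Cancellation gives $ni\leq nb'$. Hence $ni=j_1+\dots+j_n$ with each $j_k\leq b'$. By interpolation there is $j$ with $j_k\leq j$ for all $k$, $j\leq b'$ and $j\leq ni$. Then $j\in N_\alpha$ and $ni\leq nj$. By induction $i\leq j\leq b'$, and so $a\leq b$.
\end{proof}

The next lemma is the algebraic counterpart of Brown's theorem on extensions of AF algebras \cite{Br}. We include a proof.

\begin{lemma}\label{extension}
If $I$ is an ideal of an algebra $R$, and both $I$ and $R/I$ are locally matricial, then $R$ is locally matricial.
\end{lemma}

\begin{proof}
The algebra $R^1$ is regular, so finite sets of orthogonal idempotents lift modulo $I$ \cite[Proposition 2.18]{Go}. For an idempotent $e\in R^1$, the ring $eIe$ is regular and so has local units.

Let $X\subseteq R$ be finite, and choose a matricial subalgebra of $R/I$ containing its image. Lift all its diagonal matrix units to orthogonal idempotents. Consider one block, with lifts $e_1,\dots,e_m$. Lift its first column and first row to $a_i\in e_iRe_1$ and $b_i\in e_1Re_i$. Choose an idempotent $p\in e_1Ie_1$ that is a unit for all the elements $e_1-b_ia_i$. Then the elements $f_{ij}=a_i(e_1-p)b_j$ are matrix units lifting the given ones. Doing this in each block gives a matricial subalgebra $D$, with matrix units $f^k_{ij}$, and a finite set $Y\subseteq I$ with $X\subseteq D+Y$.

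By regularity, for each block $k$ there is an idempotent $p_k\in f^k_{11}If^k_{11}$ that fixes all $f^k_{1i}y$ on the left and all $yf^k_{i1}$ on the right, for $y\in Y$. Similarly, with $h=1-1_D$, there is an idempotent $p_0\in hIh$ that fixes all $hy$ on the left and all $yh$ on the right. Put
\[
q=p_0+\sum_{k,i}f^k_{i1}p_kf^k_{1i}.
\]
This is an idempotent of $I$ that commutes with $D$, and $Y\subseteq qIq$. Choose a matricial subalgebra $C$ of $qIq$ containing $Dq$ and $Y$. Then $D(1-q)\oplus C$ is matricial and contains $X$.
\end{proof}

Adjoining a unit adds only one simple module, so it is enough to treat unital algebras.

\begin{theorem}\label{model}
Let $K$ be uncountable and algebraically closed, and let $A\ne0$ be a unital CIRT algebra of countable dimension. There are a countable, row-finite, acyclic graph $E$ with $L_K(E)$ CIRT, a vertex $v$ generating $L_K(E)$ as an ideal, and a unital subalgebra $B\cong vL_K(E)v$ of $A$ such that:

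(i) the inclusion induces an isomorphism $\cV(B)\cong\cV(A)$;

(ii) there is a bijection $V\mapsto V'$ from the simple $A$-modules to the simple $B$-modules with $\dim eV=\dim eV'$ for every idempotent $e\in B$.

\noindent If every factor algebra of $A$ is semiprimitive, one can take $B=A$.
\end{theorem}

\begin{proof}
By (1), (2), (3) and Lemma \ref{dimension}, the ordered group $K_0(A)$ with its order-unit is the limit of the groups $K_0(B_n)$ for some sequence $K=B_0\to B_1\to\cdots$ of matricial algebras and unital homomorphisms.

Giving a unital homomorphism $\prod_iM_{m_i}(K)\to A$ amounts to giving a decomposition $A\cong\bigoplus_iP_i^{m_i}$. As $\cV(A)$ is cancellative, each map $K_0(B_n)\to K_0(A)$ is therefore induced by a unital homomorphism, unique up to conjugation by a unit of $A$. Adjusting these one at a time, we get a homomorphism from $B=\varinjlim B_n$ to $A$ that induces an isomorphism on $\cV$. Its kernel contains no nonzero idempotent, so it is zero. This proves (i), and we regard $B$ as a subalgebra of $A$.

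Put $J_\alpha=I_\alpha\cap B$. Under (i), $\cV(J_\alpha)$ is identified with $N_\alpha=\cV(I_\alpha)$. So the ideal $J_{\alpha+1}/J_\alpha$ of the regular ring $B/J_\alpha$ has monoid $N_{\alpha+1}/N_\alpha$. If this monoid is $0$, the ideal is zero. If it is $\mathbb Z^+$, its generator is the class of a simple projective module and the ideal is elementary. By Lemma \ref{count}, the simple modules of $A$ and of $B$ are indexed by the same ordinals $\alpha$. Let $V$ and $V'$ correspond to $\alpha$.

Over $\bar A=A/I_\alpha$, the module $V$ is simple and projective, and its endomorphism ring is $K$. Its class is the generator $x$ of $N_{\alpha+1}/N_\alpha$. We have $\dim eV\geq n$ if and only if $\bar Ae$ maps onto $V^n$, that is, if and only if $nx\leq[Ae]$ in $\cV(A)/N_\alpha$. The same test applies to $V'$. Both modules have countable dimension, so (ii) follows.

Suppose that every factor algebra of $A$ is semiprimitive. Then all nonzero factors of $(\ast)$ are elementary. Their division algebras are algebraic over $K$, and hence equal to $K$. So these factors are locally matricial. By Lemma \ref{extension} and induction, so is $A$. As $\dim A$ is countable, $A$ is the union of a chain of unital matricial subalgebras, and we may take $B=A$.

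In either case write $B$ as the union of such a chain, starting with $K$. Let $E$ be its Bratteli diagram and $v$ the initial vertex; compare \cite[Proposition 2.12]{Rae}. Consider the elements $\alpha\beta^*$, where $\alpha$ and $\beta$ are paths of length $n$ from $v$ with the same range. They are matrix units for a copy of the $n$th algebra in the chain. The Cuntz--Krieger relations reproduce the multiplicities of the inclusions, so $vL_K(E)v\cong B$. Every vertex is reached from $v$, so $v$ generates $L_K(E)$ as an ideal. Hence $\nu(L_K(E))=\nu(B)$ is countable.
\end{proof}

\begin{corollary}
Let $K$ be uncountable and algebraically closed. The unital CIRT algebras of countable dimension all of whose factor algebras are semiprimitive are classified up to isomorphism by $K_0$, with its order and order-unit. The finitely generated ones are finite-dimensional.
\end{corollary}

\begin{proof}
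By Theorem \ref{model} these algebras are unions of chains of matricial algebras. This gives the second statement, and the first is then Elliott's theorem \cite{El}.
\end{proof}

\section{Examples}

The examples below show that the hypotheses and the conclusions above cannot be simplified.

\begin{example}
\rm The bound $\dim A<|K|$ in Theorems \ref{CIRT} and \ref{FIRT} is sharp. The construction is due to Cozzens \cite{Co}. Let $K$ be uncountable and algebraically closed of characteristic $0$. Let $F$ be a differential closure of $K$, where $K$ has the zero derivation. The ring $A=F[\partial]$ of differential operators is a simple principal ideal domain of dimension $|K|$ over $K$, and it is not a division ring. Every operator $p$ of positive order has a nonzero solution in $F$, so $A/Ap$ maps onto the simple module $F$. Hence $\nu(A)=1$, although $A$ is not elementary.
\end{example}

\begin{example}
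\rm Nil factors cannot be avoided, even for semiprimitive algebras. Let $A$ consist of the sequences in $M_2(K)$ that are eventually constant with an upper triangular limit. This algebra is semiprimitive. It has one two-dimensional simple module for each coordinate and two one-dimensional simple modules, and no others. Its factor by the finitely supported sequences has a nonzero radical. So $A$ is not regular, and it is not a corner of an acyclic Leavitt path algebra. In Theorem \ref{model} one can take for $B$ the sequences with a diagonal limit.
\end{example}

\begin{example}
\rm Weak equivalence cannot be replaced by equality of annihilators in Theorem \ref{dichotomy}(b). The first Weyl algebra over $\mathbb C$ is noetherian, so all its simple modules are isolated. It is simple with zero socle, so by Theorem \ref{FIRT} it has $2^{\aleph_0}$ simple modules, all of them faithful.
\end{example}

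\begin{example}
\rm Every value in Theorem \ref{values} occurs. Take $K^n$, the algebra of eventually constant sequences in $K$, the algebra of locally constant functions from the Cantor set to $K$, the algebra $K[x]$, and the algebra $K[x_1,x_2,\dots]$. These have $n$, $\aleph_0$, $2^{\aleph_0}$, $|K|$ and $|K|^{\aleph_0}$ simple modules, respectively.
\end{example}

\end{document}
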